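# A Short Decidability Proof for Bound-Linear Propositional Schemata

Claude

*Autonomous unpublished manuscript*

## Abstract

Aravantinos, Caferra and Peltier proved that satisfiability is decidable for *bound-linear* propositional schemata. They rewrite the input into a *regular* schema and then show that a tableau calculus with loop detection terminates on it. We give a direct proof: a model whose parameter is too large can be shortened by deleting one segment of indices together with its translates and mirror images. The argument is elementary and relies on no earlier result. It bounds the least satisfying value of the parameter by a single exponential. With unary numerals the problem is therefore NEXPTIME-complete, which sharpens the known double exponential time bound. We also give a short proof that doubling the counters leads to undecidability.

## 1. Introduction

A family of circuits, one for each input width, can often be described by a single formula in which the width is a variable. Suppose for example that the output $r_i$ tells whether one of the first $i$ input bits is set, and that $q$ is the input $p$ read backwards:

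$$\bigwedge_{i=1}^{n}\Big(r_i\Leftrightarrow\bigvee_{j=1}^{i}p_j\Big)\ \wedge\ \bigwedge_{k=1}^{n}\big(q_k\Leftrightarrow p_{n+1-k}\big).$$

Such an expression is a *schema*. Each value of the parameter $n$ turns it into a propositional formula, and it is satisfiable if one of these formulae is. The example shows two sources of difficulty: iterations may be nested with dependent bounds, and indices may relate distant positions.

The main theorem of Aravantinos, Caferra, and Peltier (2011a, Theorem 5.23) states that satisfiability is decidable for the class of *bound-linear* schemata, which has both features. We prove this theorem, for the whole class, by bounding the values of $n$ that need to be tried. The proof consists of a counting lemma, an application of the pigeonhole principle and a structural induction.

The paper is organized in the following way.

- Section 2 recalls the language and the class of bound-linear schemata.
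- Section 3 discusses earlier work and the origin of the ideas we use.
- Section 4 proves that a satisfiable bound-linear schema has a small model.
- Section 5 derives decidability and the exact complexity.
- Section 6, which is independent of the main proof, treats doubled counters.
- Section 7 concludes.

## 2. Schemata of Propositional Formulae

The language and the class defined here are those of Aravantinos et al. (2011a).

### 2.1 Syntax

The *atoms* are $\top$, $\bot$, the *indexed propositions* $p_a$ and the *comparisons* $a<b$. Here $p$ is a propositional symbol and $a,b$ are linear expressions with integer coefficients. *Schemata* are built from atoms with the Boolean connectives and the *iterations* $\bigvee_{i=a}^{b}\psi$ and $\bigwedge_{i=a}^{b}\psi$, whose body $\psi$ contains no comparison.

The variable $i$ is the *counter* of the iteration and is bound in $\psi$. Distinct iterations have distinct counters, and no variable is both free and bound. The free variables of a schema are its *parameters*.

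**Definition 2.1**
A schema is *bound-linear* if it has at most one parameter $n$ and:

1. every index and every upper bound has the form $\alpha n+\beta j+\gamma$, where $\alpha,\gamma\in\mathbb Z$, $\beta\in\{-1,0,1\}$ and $j$ is a counter;
2. every lower bound has the form $\alpha n+\gamma$, where $\alpha,\gamma\in\mathbb Z$.

Comparisons lie outside all iterations, so their two sides also have the form $\alpha n+\gamma$.

### 2.2 Semantics

An *interpretation* $\mathcal I$ gives a value $\mathcal I(n)\in\mathbb N$ to the parameter and a truth value to each $p_x$, $x\in\mathbb Z$. An *assignment* $\rho$ maps counters to integers. The relation $\mathcal I,\rho\models\psi$ is defined as usual, reading $\bigvee_{i=a}^b$ and $\bigwedge_{i=a}^b$ as existential and universal quantification over the integers of $[a,b]$. For a schema without free counters, $\rho$ is irrelevant and we speak of a *model* $\mathcal I$.

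Fixing $n=N$ and unfolding all iterations gives a propositional formula, the *realization* at $N$. It has the same truth value as the schema in every interpretation with $\mathcal I(n)=N$.

### 2.3 Conventions

Until the end of Section 5, $\phi$ is a bound-linear schema. Writing $\bigwedge$ as $\neg\bigvee\neg$, we assume that all its iterations are disjunctions.

Let $s\ge1$ be the number of atoms and iterations of $\phi$, plus the sum of $|\alpha|+|\gamma|$ over all occurrences of indices, bounds and sides of comparisons. When numerals are unary, $s$ is at most linear in the length of $\phi$.

**Remark 2.2**
Every counter value and every index met in building the realization at $N$ has absolute value at most $s\max(N,1)$. Indeed, a counter lies between its bounds, and $|\alpha N+\beta j+\gamma|\le|j|+(|\alpha|+|\gamma|)\max(N,1)$. Applying these two facts from the inside outwards uses each occurrence of an expression at most once.

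## 3. Related Work

The **original proof** (Aravantinos et al., 2011a) has two stages. First, the coefficients of $n$ are made even, and twelve rewrite rules turn the schema into a *regular* one, whose iterations are unnested, share their bounds and use only indices $i+\gamma$. Second, a tableau calculus with a looping rule is proved sound, complete and terminating on regular schemata. We need neither stage. One idea does carry over: their rule $\tau_9$ reads indices forwards and backwards from multiples of the parameter, and the *level* of Section 4.3 is a semantic counterpart of this.

**Other work on schemata** includes a polynomial translation of a subclass of regular schemata into linear temporal logic (Aravantinos et al., 2011b). Used in place of the tableaux, it would still require the first stage. Further decidable classes are given by Aravantinos et al. (2010b) and Cerna (2014), and complexity results by Aravantinos et al. (2010a) and Peltier (2014). We know of no earlier direct small model proof for the bound-linear class, nor of an earlier determination of its exact complexity.

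Our method belongs to the tradition of **small model arguments**. Keeping one representative of each type goes back to the monadic predicate calculus (Löwenheim, 1915). Shortening a word between two similar positions, while preserving extremal occurrences of types, is the technique of Etessami, Vardi, and Wilke (2002) for two-variable logic. Kieroński and Kuusisto (2021) develop it for the one-dimensional fragment. What we add is a cut that respects all the maps $x\mapsto\alpha n\pm x$, and a count of witnesses that handles arbitrary nesting directly.

## 4. Reduction to Small Models

### 4.1 Overview

Take a model with a large parameter value $N$. We would like to delete a segment of indices and close the gap. Since $\phi$ may relate a position $x$ to the positions $\alpha N\pm x$, we delete the same segment on both sides of every multiple of $N$.

Two things could go wrong. An iteration could lose the value that made it true, so we identify a small set of values that must be kept (Section 4.2). A shift such as $i+1$ could cross a gap, so we make the two ends of each gap look alike (Section 4.3).

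### 4.2 Least Witnesses

**Definition 4.1**
Let $\theta=\bigvee_{i=a}^{b}\psi$ be an iteration of $\phi$. A *witness* of $\theta$ under $(\mathcal I,\rho)$ is an integer $x\ge a$ such that $\mathcal I,\rho[i\mapsto x]\models\psi$.

The upper bound is ignored in this definition. Thus $\theta$ is true exactly when it has a witness and its least witness is at most $b$.

**Lemma 4.2**
For every interpretation $\mathcal I$ there is a set $W\subseteq\mathbb Z$, with $0\in W$ and $|W|\le2^s$, that contains every least witness of an iteration of $\phi$ under $(\mathcal I,\rho)$, for all assignments $\rho$.

**Proof**
List the iterations as $\theta_1,\dots,\theta_m$, each one coming after those nested in it. Let $W_k$ be the set of least witnesses of $\theta_k$ as $\rho$ varies, and put $t_k=1+|W_1|+\dots+|W_k|$, with $t_0=1$. Let $c_k$ be the number of indexed propositions of $\phi$ that contain the counter of $\theta_k$. We show by induction on $k$ that

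$$|W_k|\le 2^{c_k}\,t_{k-1}.$$

Write $\theta_k=\bigvee_{i=a}^b\psi$. In $\mathcal I$, under every assignment, an iteration $\theta_l=\bigvee_{j=a_l}^{b_l}\psi_l$ nested in $\theta_k$ is equivalent to the finite disjunction

$$\bigvee_{w\in W_l}\big(w\le b_l\ \wedge\ \psi_l[w/j]\big).$$

This holds because the fixed integer $a_l$ is a lower bound of $W_l$, and $W_l$ contains the least witness whenever there is one.

Expand all iterations inside $\psi$ in this way. In the resulting Boolean combination, $i$ occurs in at most $c_k$ distinct indexed propositions and in at most $t_{k-1}-1$ distinct inequalities $w\le b_l$. None of these contains another counter, so their truth values depend only on the value of $i$. The inequalities divide $\mathbb Z$ into at most $t_{k-1}$ intervals, and the propositions divide each interval into at most $2^{c_k}$ classes.

These classes do not depend on $\rho$. For each $\rho$, the truth value of $\psi$ is constant as $i$ ranges over a class. A least witness is therefore the first element $\ge a$ of its class, which proves the inequality.

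It follows that $t_k\le 2^{c_k+1}t_{k-1}$. An index contains at most one counter, so $\sum_k(c_k+1)\le s$ and $t_m\le2^s$. Take $W=\{0\}\cup W_1\cup\dots\cup W_m$. □

### 4.3 A Symmetric Cut

**Lemma 4.3**
Let $\mathcal I$ be an interpretation with $\mathcal I(n)=N\ge2^{22s^3}$, in which $p_x$ is false unless $p$ occurs in $\phi$ and $|x|\le sN$. Let $W\subseteq\mathbb Z$ satisfy $0\in W$ and $|W|\le2^s$. Then there are a natural number $N'<N$ and a strictly increasing map $h:\mathbb Z\to\mathbb Z$ with $h(0)=0$ such that, for all $x,\alpha\in\mathbb Z$, $\beta\in\{-1,0,1\}$ and $|\gamma|\le s$:

- **(a)** $h(\alpha N'+\beta x)=\alpha N+\beta h(x)$;
- **(b)** each $w\in W$ has a preimage $w'$ under $h$, and $h(w'+\gamma)=w+\gamma$;
- **(c)** $\mathcal I(p_{h(x+\gamma)})=\mathcal I(p_{h(x)+\gamma})$ for every symbol $p$.

**Proof**
The *level* of an integer is its distance to the nearest multiple of $N$. A level is *protected* if it is the level of some $w+\gamma$ with $w\in W$ and $|\gamma|\le s$. The *profile* of an integer $u\in[0,N/2]$ consists of:

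- the number of protected levels smaller than $u$;
- the truth values of $p_{kN+u+\gamma}$ and $p_{kN-u+\gamma}$, for all $p$, all $k\in\mathbb Z$ and all $|\gamma|\le s$.

The first item takes at most $(2s+1)2^s+1\le2^{3s}$ values. In the second, all entries are false when $p$ is absent from $\phi$. They are also false when $|k|>s$, since the indices then exceed $sN$ in absolute value. This leaves at most $2s(2s+1)^2\le18s^3$ bits. Hence there are at most $2^{21s^3}\le N/2$ profiles, and two integers $u<v$ of $[0,N/2]$ have the same one.

No protected level lies in $[u,v)$. In particular $u>0$, because level $0$ is protected. Delete from $\mathbb Z$ all integers whose level lies in $[u,v)$, that is, the blocks

$$[kN+u,\ kN+v)\qquad\text{and}\qquad(kN-v,\ kN-u]\qquad(k\in\mathbb Z).$$

The remaining set $D$ contains $0$ and is invariant under negation and under translation by $N$. It has $N'=N-2(v-u)$ elements in $[0,N)$. Let $h$ be the increasing bijection from $\mathbb Z$ onto $D$ with $h(0)=0$. Then $h(-x)=-h(x)$ and $h(x+N')=h(x)+N$, which gives (a). For $w\in W$, the whole interval $[w-s,w+s]$ lies in $D$, which gives (b).

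For (c), consider any $z\in\mathbb Z$. Either $h(z)+1=h(z+1)$, or one block separates $h(z)$ from $h(z+1)$. In the latter case the pair $(h(z)+1,\,h(z+1))$ is $(kN+u,\,kN+v)$ or $(kN-v+1,\,kN-u+1)$ for some $k$. Since $u$ and $v$ have the same profile, in all cases

$$\mathcal I(p_{h(z)+1+\epsilon})=\mathcal I(p_{h(z+1)+\epsilon})\qquad(-s\le\epsilon<s).$$

Taking $z=y-\epsilon-1$, we see that for fixed $y$ the value $\mathcal I(p_{h(y-\epsilon)+\epsilon})$ is the same for all $\epsilon\in[-s,s]$. Put $y=x+\gamma$ and compare $\epsilon=0$ with $\epsilon=\gamma$. □

### 4.4 Preservation of Truth

**Theorem 4.4**
If $\phi$ is satisfiable, then it has a model $\mathcal I$ with $\mathcal I(n)<2^{22s^3}$.

**Proof**
Take a model $\mathcal I$ with $N=\mathcal I(n)$ minimal, and suppose that $N\ge2^{22s^3}$. Make false every $p_x$ that does not occur in the realization at $N$. Then $\mathcal I$ is still a model, and by Remark 2.2 it satisfies the hypothesis of Lemma 4.3. Let $W$ be given by Lemma 4.2, and $N'$ and $h$ by Lemma 4.3. Define

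$$\mathcal J(n)=N',\qquad\mathcal J(p_x)=\mathcal I(p_{h(x)}).$$

We claim that, for every subschema $\chi$ of $\phi$ and every assignment $\rho$,

$$\mathcal J,\rho\models\chi\iff\mathcal I,h\circ\rho\models\chi.$$

For $\chi=\phi$, this contradicts the minimality of $N$.

Let $e=\alpha n+\beta j+\gamma$ be an expression of $\phi$. Write $e^{\mathcal J}$ for its value under $(\mathcal J,\rho)$ and $e^{\mathcal I}$ for its value under $(\mathcal I,h\circ\rho)$. With $y=\alpha N'+\beta\rho(j)$, property (a) gives $e^{\mathcal J}=y+\gamma$ and $e^{\mathcal I}=h(y)+\gamma$. We obtain three facts.

1. $\mathcal J(p_{e^{\mathcal J}})=\mathcal I(p_{e^{\mathcal I}})$, by (c).
2. If $e$ contains no counter, then $h(e^{\mathcal J})=e^{\mathcal I}$. Indeed $h(\alpha N'+\gamma)=\alpha N+h(\gamma)$ by (a), and $h(\gamma)=\gamma$ by (b) with $w=0$.
3. If $h(w')=w\in W$, then $w'\le e^{\mathcal J}$ iff $w\le e^{\mathcal I}$. Indeed $w'-\gamma\le y$ iff $h(w'-\gamma)\le h(y)$, and $h(w'-\gamma)=w-\gamma$ by (b).

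We now prove the claim by induction on $\chi$. Fact 1 settles indexed propositions. Fact 2 settles comparisons, as $h$ is strictly increasing. Constants and Boolean connectives are immediate.

Let $\chi=\bigvee_{i=a}^b\psi$. By Fact 2 applied to $a$ and by the induction hypothesis, $x$ is a witness of $\chi$ under $(\mathcal J,\rho)$ iff $h(x)$ is a witness under $(\mathcal I,h\circ\rho)$. If there is no witness under $(\mathcal I,h\circ\rho)$, then $\chi$ is false on both sides. Otherwise the least such witness $w$ belongs to $W$, so $w=h(w')$ for some $w'$, and $w'$ is the least witness under $(\mathcal J,\rho)$. The two sides of the claim then say $w'\le b^{\mathcal J}$ and $w\le b^{\mathcal I}$, and these are equivalent by Fact 3. □

## 5. A Decision Procedure for Bound-Linear Schemata

**Theorem 5.1**
Satisfiability of bound-linear schemata is decidable. With unary numerals it belongs to NEXPTIME, and so can be decided in deterministic double exponential time.

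**Proof**
By Theorem 4.4, $\phi$ is satisfiable iff its realization at some $N<2^{22s^3}$ is. This is a finite number of propositional tests.

By Remark 2.2, each iteration in such a realization ranges over $2^{O(s^3)}$ values. The nesting depth is at most $s$, so the realization is at most $2^{O(s^4)}$ times as long as $\phi$. One can therefore guess $N$ and a valuation, and check them, in exponential time. □

For a matching lower bound we use two classical facts about first-order sentences that have only unary predicates, with no equality and no function symbols. Every satisfiable such sentence has a finite model (Löwenheim, 1915), and their satisfiability problem is NEXPTIME-hard (Lewis, 1980).

**Corollary 5.2**
With unary numerals, satisfiability of bound-linear schemata is NEXPTIME-complete.

**Proof**
Given such a sentence, rename its bound variables apart. Replace $P(i)$ by $p_i$, $\exists i$ by $\bigvee_{i=0}^n$ and $\forall i$ by $\bigwedge_{i=0}^n$. The result is bound-linear. Its realization at $N$ is satisfiable iff the sentence has a model with $N+1$ elements. □

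## 6. Undecidability with Doubled Counters

The cut of Section 4.3 respects $x\mapsto\alpha N\pm x$, but not $x\mapsto2x$. Aravantinos et al. (2011a, Theorem 6.2) showed that doubling does destroy decidability, by a long encoding of Post's correspondence problem. For monadic second-order arithmetic the phenomenon goes back to Robinson (1958). We keep from the former proof the idea of padding with empty cells, but we encode a queue instead.

**Definition 6.1**
The class $\mathfrak C_h$ consists of the schemata with at most one parameter $n$ whose iterations are unnested and range from $1$ to $n$. The indices must be among $i$, $i\pm1$, $2i$, $2i\pm1$ inside an iteration with counter $i$, and among $0$, $n$ outside iterations.

A *queue machine* has a finite set $Q$ of states, a halting state $f$, a finite alphabet $\Sigma$ and a transition function $\delta:Q\times\Sigma\to Q\times(\Sigma\cup\Sigma^2)$. A step removes the first letter of the queue, changes the state and appends one or two letters, as prescribed by $\delta$. These are the clockwise Turing machines of Neary and Woods (2009), who show that they simulate all deterministic single-tape Turing machines. Hence the instances (machine, initial state, nonempty initial queue) that never reach $f$ do not form a recursively enumerable set.

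**Theorem 6.2**
The unsatisfiable schemata of $\mathfrak C_h$ do not form a recursively enumerable set.

**Proof**
We first arrange that every step appends two letters. Add a blank $\square$ with $\delta(q,\square)=(q,\square\square)$, and pad one-letter outputs with it. Blanks only delay the run.

We next arrange that the initial queue is a single letter. Pad the input with blanks to length $2^r$. Add a letter for each factor of the padded input of length $2,4,\dots,2^r$. Reading such a letter keeps the state and appends the two letters that stand for its halves. Started on the letter for the whole input, the machine holds the padded input after $2^r-1$ steps.

Let $\sigma^{(1)},\sigma^{(2)},\dots$ be the letters in the order in which they enter the queue, and let $q^{(i)}$ be the state after $i$ steps. Then for all $i\ge1$,

$$\delta\big(q^{(i-1)},\sigma^{(i)}\big)=\big(q^{(i)},\,\sigma^{(2i)}\sigma^{(2i+1)}\big).$$

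Use the states, the letters and a fresh symbol $z$ as distinct propositional symbols, and consider

$$q^{(0)}_0\wedge z_0\wedge\bigwedge_{q\ne f}\neg q_n\ \wedge\ \bigwedge_{i=1}^n\Big[\big(z_{i-1}\Rightarrow\sigma^{(1)}_i\big)\wedge\bigwedge_{\delta(q,\sigma)=(q',\sigma'\sigma'')}\big((q_{i-1}\wedge\sigma_i)\Rightarrow(q'_i\wedge\sigma'_{2i}\wedge\sigma''_{2i+1})\big)\Big].$$

The conjunctions over states and transitions are ordinary finite ones, so this schema is in $\mathfrak C_h$.

In a model with $n=N$, strong induction on $i\in[1,N]$ shows that $\sigma^{(i)}_i$, $q^{(i)}_i$, $\sigma^{(2i)}_{2i}$ and $\sigma^{(2i+1)}_{2i+1}$ are true. Thus $q^{(N)}_N$ is true (also when $N=0$), which forces $q^{(N)}=f$. Conversely, if $q^{(N)}=f$, we get a model by setting $n=N$ and making true exactly $z_0$, the $q^{(i)}_i$ and the $\sigma^{(i)}_i$. The schema is therefore unsatisfiable iff the machine never reaches $f$. □

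## 7. Conclusion

Bound-linear schemata are decidable for two reasons. Their iterations have few least witnesses, and their indices are, up to bounded shifts, images of the counters under symmetries that a single cut can respect. Together these give an exponential bound on the parameter and the exact complexity of the problem.

The resulting algorithm is an exhaustive search and is not meant to replace the tableau procedure in practice. A natural next step is to find sharper parameter bounds for the subclasses that arise in circuit verification, where they could serve as completeness thresholds for SAT solvers.
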